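\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathop{\mathrm{TV}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\sign}{\mathop{\mathrm{sign}}\nolimits}
\newcommand{\cost}{\mathop{\mathbf{cost}}\nolimits}
\newcommand{\conv}{\mathop{\mathbf{conv}}\nolimits}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A two-thirds rate for the Glimm scheme]{A two-thirds convergence rate\\ for the Glimm scheme}
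\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Glimm scheme with stratified sampling converges in $L^1$ at the rate $\e^{2/3}$, for every scalar conservation law with smooth flux and every BV datum. The estimates known so far stop at the exponent $1/2$. The exponent $2/3$ is optimal among all independent samplings, while $1/2$ cannot be exceeded by deterministic samplings, nor by any sampling for general strictly hyperbolic systems. The proof turns the local-in-time quadratic functional of Baitenov and Modena into a Lyapunov function for the error.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq:cl}
u_t+f(u)_x=0,\qquad u|_{t=0}=\bar u\in \mathrm{BV},
\end{equation}
either for a scalar equation or for a strictly hyperbolic system with data of small total variation. The flux $f$ is smooth and need not be convex. After a linear change of the variables $(t,x)$, all characteristic speeds lie in $[0,1]$. We write $S_t\bar u$ for the entropy solution \cite{Kru,BB}, and $u^\e$ for the approximation produced by the Glimm scheme \cite{Glimm} with mesh size $\e$ and sampling sequence $(\theta_n)_{n\ge0}$.

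The sequence $(\theta_n)$ is the only free ingredient of the scheme. This paper determines whether a good choice of it can raise the order of convergence above $1/2$. We first give the answer informally. Point (i) is made precise in Theorem~\ref{thm:upper}, Points (ii)--(iii) in Theorem~\ref{thm:lower}, and Point (iv) in Theorem~\ref{thm:system}.

\begin{mainthm}
Measure the error by the expected $L^1$ distance between $u^\e(t)$ and $S_t\bar u$, in the worst case over bounded times and over a ball of $\mathrm{BV}$ data.
\begin{enumerate}[(i)]
\item \underline{Upper bound}: there is a sequence of independent random variables $\theta_n$, the same for all $\e$, $f$ and $\bar u$, for which the error is $\mathcal O(\e^{2/3})$ for every scalar conservation law.
\item \underline{Optimality}: for a suitable scalar law, no sequence of independent random variables does better than $\e^{2/3}$.
\item \underline{Need for randomness}: for the same law, no deterministic sequence does better than $\e^{1/2}$.
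\item \underline{Systems}: for a suitable strictly hyperbolic $2\times2$ system, no sequence at all does better than $\e^{1/2}$.
\end{enumerate}
\end{mainthm}

\subsection{The basic problem: the accuracy of sampling}

At step $n$ of the scheme, a wave of speed $\sigma$ advances by one cell if $\sigma>\theta_n$ and stands still otherwise. After $N=1/\e$ steps, a wave whose successive speeds are $\sigma_n$ is therefore misplaced by
\begin{equation}\label{eq:discr}
\e\sum_{n<N}\big(\ind{\sigma_n>\theta_n}-\sigma_n\big).
\end{equation}
Glimm took the $\theta_n$ independent and uniform. Then \eqref{eq:discr} is of size $\sqrt\e$ already for one shock, and Lucier \cite{Lucier} proved the matching upper bound for scalar laws. Liu \cite{Liu} showed that any equidistributed sequence gives convergence, and Hoff and Smoller \cite{HS} obtained a rate for deterministic sampling in the scalar case. For sequences of low discrepancy, Bressan and Marson \cite{BrM} proved the rate $o(1)\sqrt\e\,|\ln\e|$ when each field is genuinely nonlinear or linearly degenerate. Ancona and Marson \cite{AM} and Modena and Bianchini \cite{MB} extended it to general systems. It remains the reference estimate; see \cite[Section~7]{Bsurvey}.

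On the computational side, Chorin \cite{Chorin} proposed to stratify the samples, using a fixed number of strata, and Colella \cite{Colella} introduced the van der Corput sequence. The latter places an isolated shock with error $\mathcal O(\e|\ln\e|)$. However, to our knowledge no sampling has been shown to give an order larger than $1/2$ for general BV data, even for Burgers' equation. The same exponent is a true barrier for monotone difference schemes \cite{Kuz,TT}.

\subsection{The strategy of Bressan and Marson}

The difficulty in \eqref{eq:discr} is that $\sigma_n$ varies, in a way which depends on the earlier samples. In \cite{BrM}, time is cut into blocks of about $m$ steps, and the speeds are frozen in each block. Freezing costs $\e m$ times the amount of interaction in the block. Rounding the frozen motion to the grid costs about $\e$ per block. Up to logarithms, the total is
\[
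\e\,(m+N/m)\ \ge\ 2\sqrt\e .
\]

\subsection{Cancellation between blocks}

We keep this decomposition, and we sample so that the rounding error of each block has mean zero. If these errors add up in quadrature, the total becomes
\[
\e\,\big(m+\sqrt{N/m}\big),
\]
which is of order $\e^{2/3}$ for $m=N^{1/3}$.

Two devices make this work for a nonlinear equation. First, we measure the error by Kuznetsov's smoothed distance \cite{Kuz}, on which unbiased sampling has only a second order effect. This observation is due to Lucier \cite{Lucier}, who applied it to single steps. Second, we average the \emph{positions} of the waves over the randomness of a whole block. The averaged positions are still ordered, and they define an approximate entropy solution. This spares us any comparison between the interactions in the scheme and those in the exact solution.

\subsection{Where does a \emph{local-in-time} functional enter?}

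For a nonconvex flux, shocks can split and merge again many times, and the price of freezing is the total \emph{change of speed} of the waves. Baitenov and Modena \cite{BaM} attach to each jump a \emph{cost}, which measures the largest change of speed that any sequence of mergers could have produced in assembling it. In this way they control the change of speed by a functional $\Upsilon$ of the present profile alone (see \cite{BaM2} for systems).

A functional of this kind is a Lyapunov function for the Markov chain generated by the scheme. We show that
\[
\text{smoothed distance}\ +\ 3\e m\,(\TV+2\Upsilon)
\]
is a supermartingale from block to block, up to a small deterministic drift. Waves are labelled afresh in each block, and their history is never needed. The total change of speed had been bounded earlier by Bianchini and Modena \cite{BiM}, whose way of enumerating waves we borrow. Their functional, which is nonlocal in time, could presumably replace $\Upsilon$ here, at the price of tracing waves through all blocks.

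\subsection{Structure of the paper and notations}

Section~\ref{s:statements} defines the scheme and states the results. The main work is in Section~\ref{s:block}, which analyzes one block. Point (i) is deduced in Section~\ref{s:upper}, Points (ii)--(iii) are proved in Section~\ref{s:lower}, and Point (iv) in Section~\ref{s:system}.

We use these conventions:
\begin{itemize}
\item $\norm{\cdot}$ is the $L^1$ norm, and $|A|$ is the Lebesgue measure of $A$;
\item in the scalar case, $M$ is the maximum of $|f''|$ on a compact interval containing the values of $\bar u$;
\item $(a,c)$ denotes a jump with left state $a$ and right state $c$; its \emph{levels} are the numbers between $a$ and $c$;
\item the \emph{envelope} of $(a,c)$ is the convex envelope $\conv_{[a,c]}f$ if $a<c$, and the concave envelope of $f$ on $[c,a]$ if $a>c$;
\item the \emph{speed} $\sigma(y;a,c)$ of the level $y$ is the derivative of the envelope at $y$; it is nondecreasing as $y$ goes from $a$ to $c$;
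\item a \emph{bridge} of $(a,c)$ is a maximal open interval of levels on which the envelope differs from $f$, oriented like $(a,c)$.
\end{itemize}

\section{Definition of the scheme and rigorous statements}\label{s:statements}

\subsection{Definition of the scheme}

Let $R(x/t;a,c)$ be the solution of the Riemann problem $(a,c)$, taken right continuous in $x/t$. With $\bar u$ right continuous, set
\begin{equation}\label{eq:scheme}
u^0_j=\bar u(\e j),\qquad u^{n+1}_j=R(\theta_n;u^n_{j-1},u^n_j),\qquad j\in\Z .
\end{equation}
The profile $u^n$ equals $u^n_j$ on the cell $[\e j,\e j+\e)$, and $u^\e(t)=u^n$ for $\e n\le t<\e n+\e$. We say that the jump $(u^n_{j-1},u^n_j)$ sits at the \emph{node} $j$.

A \emph{sampling} is a sequence of random variables $\theta_n\in[0,1)$. Its law may depend on $\e$ and $f$, but not on $\bar u$. It is \emph{independent} if the $\theta_n$ are independent, with arbitrary and possibly different laws. This class contains Glimm's sampling, all deterministic sequences, and the following one.

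\begin{definition}\label{def:strat}
Let $m_1,m_2,\ldots$ be positive integers, and let $N_k=m_1+\dots+m_k$, $N_0=0$. An independent sampling is \emph{stratified with block lengths $(m_k)$} if each $\theta_n$ is uniform on an interval $I_n$, where for every $k$ the intervals $I_n$, $N_{k-1}\le n<N_k$, are
\[
\big[\,i/m_k,\,(i+1)/m_k\big),\qquad i=0,\ldots,m_k-1,
\]
listed in any prescribed order.
\end{definition}

\subsection{Upper bound}

\begin{theorem}[Rate $2/3$]\label{thm:upper}
Let \eqref{eq:cl} be scalar, let $V=\TV(\bar u)>0$, and let the sampling be stratified. For $K\ge1$ put $m=\max_{k\le K}m_k$ and
\[
B=\e V\big(\sqrt K+6m(1+MV)\big).
\]
Then, for every $r>0$,
\[
\sup_{t\le\e N_K}\E\norm{u^\e(t)-S_t\bar u}\le B,
\qquad
\PP\Big(\sup_{t\le\e N_K}\norm{u^\e(t)-S_t\bar u}>rB\Big)\le\frac1r .
\]
In particular, if $m_k=\lceil\sqrt k\,\rceil$, then for all $\e>0$ and $t\ge\e$
\begin{equation}\label{eq:rate}
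\E\norm{u^\e(t)-S_t\bar u}\le17\,V(1+MV)\,t^{1/3}\e^{2/3}.
\end{equation}
\end{theorem}

\noindent The proof occupies Sections~\ref{s:block} and~\ref{s:upper}.

\subsection{Lower bounds}

\begin{theorem}[Optimality for scalar laws]\label{thm:lower}
Let $f$ be smooth and convex on $[-1,1]$, with $0\le f'\le1$, $f=0$ on $[-1,0]$ and $f(1)=1/2$. Let $\e=1/N$ with $N$ a large integer. For every independent sampling,
\[
\sup_{|\bar u|\le1,\ \TV(\bar u)\le3}\ \ \sup_{t\le1}\ \E\norm{u^\e(t)-S_t\bar u}\ \ge\ \frac{\e^{2/3}}{42}.
\]
If the sampling is deterministic, the left hand side is at least $\e^{1/2}/82$.
\end{theorem}

\begin{theorem}[No improvement for general systems]\label{thm:system}
There is a smooth, strictly hyperbolic $2\times2$ system, defined near the origin and with speeds in $[0,1]$, with the following property. For every small $\delta>0$ there is $c>0$ such that, for $\e=1/N$ with $N$ large and for every sampling,
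\[
\sup_{\norm{\bar u}_{L^\infty}+\TV(\bar u)\le\delta}\E\norm{u^\e(1)-S_1\bar u}\ \ge\ c\sqrt\e .
\]
\end{theorem}

\noindent The proofs are in Sections~\ref{s:lower} and~\ref{s:system}.

\begin{remark}
Theorem~\ref{thm:system} shows that the exponent in \cite{MB} cannot be raised, uniformly in the data, by changing the sampling. In both lower bounds the unfavourable datum depends on $\e$. Two questions are not answered here: whether a \emph{dependent} sampling can exceed $2/3$ for scalar laws, and whether $1/2$ can be exceeded for systems whose fields are all genuinely nonlinear or linearly degenerate.
\end{remark}

In all proofs we rescale $t$ and $x$ so that $\e=1$. This divides $L^1$ distances by $\e$ and leaves total variations unchanged.

\section{The estimate on one block}\label{s:block}

In this section the equation is scalar. We fix a deterministic grid function $u^0$ with finitely many jumps and run one block of $m$ steps. Thus $\theta_0,\ldots,\theta_{m-1}$ are independent and uniform on intervals $I_0,\ldots,I_{m-1}$ of length $1/m$ which partition $[0,1)$. The goal is Prop.~\ref{prop:block}.

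\subsection{The cost function}

We recall the construction of \cite{BaM}. Let $a<c$. Subdivide $[a,c]$ by inserting finitely many points, one at a time. When a point $b$ splits a current subinterval $[a',c']$, record the height $f(b)-(\conv_{[a',c']}f)(b)$. Then $\cost(a,c)$ is the supremum of the sum of the recorded heights over all such procedures. For $a>c$ one uses $-f$ on $[c,a]$, and $\cost(a,a)=0$. For a step function $u$, let
\[
\Upsilon(u)=\frac M4\TV(u)^2-\sum_{\text{jumps }(a,c)\text{ of }u}\cost(a,c).
\]

\begin{prop}[{\cite[Theorems 2.8, 2.9 and Prop.~3.11]{BaM}}]\label{prop:BaM}
\leavevmode
\begin{enumerate}[(a)]
\item $0\le\Upsilon(u)\le\frac M4\TV(u)^2$.
\item The cost of a jump is the sum of the costs of its bridges.
\item Let $\hat u$ be obtained from $u$ by replacing two consecutive jumps $(a,b)$, $(b,c)$ with $(a,c)$. For a level $y$ of $(a,c)$, let $\sigma^{\rm old}(y)$ be its speed in the one of the two old jumps which contains it. Then
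\[
\int_{\text{levels of }(a,c)}\big|\sigma(y;a,c)-\sigma^{\rm old}(y)\big|\,dy\le2\big(\Upsilon(u)-\Upsilon(\hat u)\big).
\]
\end{enumerate}
\end{prop}

\noindent In (c) some of the states may coincide. We set
\[
\Gamma=\TV+2\Upsilon,\qquad D=\Gamma(u^0)-\E\,\Gamma(u^m).
\]

\subsection{Labels and placements}

Let $W=[0,\TV(u^0))$ be the set of \emph{labels}. Let $\xi\colon\overline W\to\R$ be the path with $|\xi'|=1$ which starts at $u^0(-\infty)$ and runs through the jumps of $u^0$ from left to right. A \emph{placement} is a bounded nondecreasing map $X\colon W\to\R$. It defines the profile
\[
u_X(x)=\xi\big(|\{w\colon X(w)\le x\}|\big).
\]
The set $\{X\le x\}$ is an initial interval of $W$. Hence, for every Lipschitz function $\eta$,
\begin{equation}\label{eq:chain}
\eta(u_X(x))=\eta(\xi(0))+\int_W(\eta\circ\xi)'(w)\,\ind{X(w)\le x}\,dw .
\end{equation}
Let $X_0(w)$ be the node of the jump to which $w$ belongs, so that $u_{X_0}=u^0$.

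The next lemma follows the labels through the block. Cancelled labels become inactive, but they are still carried along, so that the order is preserved. Finite sets of labels are neglected.

\begin{lemma}\label{lem:labels}
There are integer valued placements $X_n$ and finite unions of intervals $W=A_0\supset A_1\supset\dots\supset A_m$, with $X_n$ and $A_n$ determined by $\theta_0,\ldots,\theta_{n-1}$, such that:
\begin{enumerate}[(a)]
\item $u_{X_n}=u^n$ and $X_{n+1}-X_n\in\{0,1\}$;
\item on $A_n\cap X_n^{-1}(j)$, the map $\xi$ runs once through the levels of $(u^n_{j-1},u^n_j)$, monotonically from $u^n_{j-1}$ to $u^n_j$.
\end{enumerate}
For $w\in A_n\cap X_n^{-1}(j)$ put $\sigma_n(w)=\sigma(\xi(w);u^n_{j-1},u^n_j)$. Then moreover:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $X_{n+1}-X_n=\ind{\sigma_n>\theta_n}$ on $A_n$;
\item $\displaystyle |A_n\setminus A_{n+1}|+\int_{A_{n+1}}|\sigma_{n+1}-\sigma_n|\,dw\le\Gamma(u^n)-\Gamma(u^{n+1})$.
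\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X_n$ and $A_n$ are given, and call the labels in $A_n$ active. We decompose the step into a splitting and a merging.

\emph{Splitting.} Let $[\alpha,\beta)=X_n^{-1}(j)$, so that $\xi(\alpha)=u^n_{j-1}$ and $\xi(\beta)=u^n_j$. By \eqref{eq:scheme}, the state $u^{n+1}_j$ separates the levels of $(u^n_{j-1},u^n_j)$ with speed at most $\theta_n$ from those with larger speed. By (b), there is a smallest $\gamma\in[\alpha,\beta]$ such that $\xi(\gamma)=u^{n+1}_j$ and the active labels in $[\alpha,\gamma)$ carry exactly the former levels. Put $X_{n+1}=j$ on $[\alpha,\gamma)$ and $X_{n+1}=j+1$ on $[\gamma,\beta)$. Doing this for every $j$ gives a placement which satisfies (a) and (c).

The speed is constant on each bridge, so $u^{n+1}_j$ does not lie in a bridge. The envelopes of $(u^n_{j-1},u^{n+1}_j)$ and $(u^{n+1}_j,u^n_j)$ are therefore restrictions of the envelope of $(u^n_{j-1},u^n_j)$. Thus splitting the jump into these two changes neither the speeds nor the total variation. By Prop.~\ref{prop:BaM}(b), it does not change $\Upsilon$.

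\emph{Merging.} The node $j$ now carries the consecutive jumps $(a,b)$ and $(b,c)$, where
\[
a=u^{n+1}_{j-1},\qquad b=u^n_{j-1},\qquad c=u^{n+1}_j .
\]
Among their active labels, we keep in $A_{n+1}$ those whose level lies between $a$ and $c$. Then (b) holds at time $n+1$. The discarded labels have measure $|a-b|+|b-c|-|a-c|$, so that
\[
|A_n\setminus A_{n+1}|=\TV(u^n)-\TV(u^{n+1}).
\]
Finally, apply Prop.~\ref{prop:BaM}(c) to one node after the other. Since $|\xi'|=1$, the integral in (d) is at most $2(\Upsilon(u^n)-\Upsilon(u^{n+1}))$.
\end{proof}

In particular $\TV$ and $\Gamma$ never increase along the scheme, and $D\ge0$.

\subsection{Freezing the speeds}

Define the exact and the sampled motion with frozen speeds by
\[
F=X_0+m\sigma_0,\qquad X^*=X_0+\sum_{n<m}\ind{\sigma_0>\theta_n}.
\]
These maps need not be monotone. For a given $w$, only the term with $\sigma_0(w)\in I_n$ is random. Hence
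\begin{equation}\label{eq:unbiased}
\E X^*(w)=F(w),\qquad\Var X^*(w)\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:freeze}
$\E\norm{X_m-X^*}\le mD$.
\end{lemma}

\begin{proof}
For $w\in A_n$ let $J_n(w)$ be the interval with endpoints $\sigma_0(w)$ and $\sigma_n(w)$, and for $w\notin A_n$ let $J_n(w)=\varnothing$. By Lemma~\ref{lem:labels}(a),(c),
\[
|X_m(w)-X^*(w)|\le m\,\ind{w\notin A_m}+\sum_{n<m}\ind{\theta_n\in J_n(w)} .
\]
The interval $J_n(w)$ is independent of $\theta_n$, so $\PP(\theta_n\in J_n(w))=m\,\E|I_n\cap J_n(w)|$. The $I_n$ are disjoint. Therefore, for every outcome,
\[
\sum_{n<m}|I_n\cap J_n(w)|\le\Big|\bigcup_{n<m}J_n(w)\Big|
\le\sum_{n<m}\ind{w\in A_{n+1}}\,|\sigma_{n+1}(w)-\sigma_n(w)| .
\]
Take expectations, integrate in $w$, and sum Lemma~\ref{lem:labels}(d) over $n$.
\end{proof}

\subsection{The mean placement}

Each bridge of a jump of $u^0$ corresponds to an open interval of labels, which we also call a bridge. Let $P$ be the operator which replaces a function on $W$ by its average on each bridge and leaves it unchanged elsewhere. It preserves monotonicity, it does not increase $L^1$ norms, and $PF=F$. Hence
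\[
Y=P(\E X_m)
\]
is a deterministic placement, constant on each bridge. By \eqref{eq:unbiased} and Lemma~\ref{lem:freeze},
\begin{equation}\label{eq:YF}
\norm{Y-F}\le\norm{\E X_m-\E X^*}\le mD .
\end{equation}

\begin{lemma}\label{lem:mean}
If $v$ is a $\mathrm{BV}$ entropy solution with $u^0-v(0)\in L^1$, then
\[
\norm{u_Y-v(m)}\le\norm{u^0-v(0)}+mD .
\]
\end{lemma}

\begin{proof}
For $0\le t\le m$, the map $Y_t=(1-t/m)X_0+(t/m)Y$ is a placement, constant on each bridge. Put $z(t)=u_{Y_t}$ and $\dot Y=(Y-X_0)/m$. By \eqref{eq:chain}, $z$ is Lipschitz in time for the $L^1$ distance.

For $k\in\R$ let $\eta(u)=|u-k|$ and $q(u)=\sign(u-k)(f(u)-f(k))$. We differentiate \eqref{eq:chain} and use $(q\circ\xi)'=f'(\xi)(\eta\circ\xi)'$. This gives, in distributions,
\[
\eta(z)_t+q(z)_x=\int_W\big(f'(\xi)-\dot Y\big)(\eta\circ\xi)'\,\delta_{Y_t(w)}\,dw .
\]
Write $f'(\xi)-\dot Y=(f'(\xi)-\sigma_0)+(F-Y)/m$. Outside the bridges, $f'(\xi)=\sigma_0$ a.e. A bridge $(a,c)$ is an admissible shock of speed $\sigma_0$, and $Y_t$ is constant on it. So its contribution to the first term is a Dirac mass of weight
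\[
q(c)-q(a)-\sigma_0\big(\eta(c)-\eta(a)\big)\le0 .
\]
Consequently
\[
\eta(z)_t+q(z)_x\le\nu:=\frac1m\int_W|F-Y|\,\delta_{Y_t(w)}\,dw .
\]
The measure $\nu$ does not depend on $k$. Kruzhkov's doubling of variables \cite{Kru} (see \cite{BP} for right hand sides of this kind) therefore yields
\[
|z-v|_t+\big(\sign(z-v)(f(z)-f(v))\big)_x\le\nu .
\]
We integrate over $[0,m]\times\R$, where $\nu$ has mass $\norm{F-Y}$, and use \eqref{eq:YF}.
\end{proof}

\subsection{The smoothed distance}

For $h>0$ define
\[
\Phi(u,v)=\frac1{2h}\int_{-h}^h\norm{u-v(\cdot-y)}\,dy .
\]
Since $\norm{v-v(\cdot-y)}\le|y|\TV(v)$, we have
\begin{equation}\label{eq:Phi}
\big|\Phi(u,v)-\norm{u-v}\big|\le\tfrac h2\TV(v).
\end{equation}
As a function of the placement, $\Phi$ is a sum of smooth contributions of the single labels.

\begin{lemma}\label{lem:separate}
Let $u^0-v\in L^1$. There are functions $G_w\in C^{1,1}(\R)$, $w\in W$, with $|G_w'|\le1$ and $|G_w''|\le1/h$, such that for all placements $X,X'$
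\[
\Phi(u_X,v)-\Phi(u_{X'},v)=\int_W\big[G_w(X(w))-G_w(X'(w))\big]\,dw .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, for every $k$,
\[
|u_X(x)-k|-|u_{X'}(x)-k|=\int_W\xi'\sign(\xi-k)\big(\ind{X\le x}-\ind{X'\le x}\big)\,dw .
\]
Take $k=v(x-y)$, average in $y$ and integrate in $x$. We get the identity with $G_w(0)=0$ and
\[
G_w'(x)=-\frac{\xi'(w)}{2h}\int_{x-h}^{x+h}\sign\big(\xi(w)-v(y)\big)\,dy .
\]
Both bounds can be read off this formula.
\end{proof}

\begin{prop}\label{prop:block}
If $v$ is a $\mathrm{BV}$ entropy solution with $u^0-v(0)\in L^1$, then
\[
\E\,\Phi(u^m,v(m))\le\Phi(u^0,v(0))+3m\big(\Gamma(u^0)-\E\,\Gamma(u^m)\big)+\frac{\TV(u^0)}{8h}.
\]
\end{prop}

\begin{proof}
Translates of $v$ are entropy solutions, so Lemma~\ref{lem:mean} gives
\[
\Phi(u_Y,v(m))\le\Phi(u^0,v(0))+mD .
\]
Let $G_w$ be the deterministic functions which Lemma~\ref{lem:separate} associates with $v(m)$. For every $w$,
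\[
G_w(X_m)-G_w(Y)\le|X_m-X^*|+\big[G_w(X^*)-G_w(F)\big]+|F-Y| .
\]
By Taylor's formula and \eqref{eq:unbiased}, the bracket has expectation at most $1/(8h)$. We integrate in $w$ and use Lemma~\ref{lem:freeze} and \eqref{eq:YF}:
\[
\E\,\Phi(u^m,v(m))-\Phi(u_Y,v(m))\le2mD+\frac{\TV(u^0)}{8h}.\qedhere
\]
\end{proof}

\section{Convergence rate for scalar conservation laws}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\bar u$ is constant near $\pm\infty$. Indeed, making $\bar u$ constant on each side of a large interval does not increase $V$, and it does not change $u^\e$ or $S_t\bar u$ on a given compact set. The general case then follows by monotone convergence.

Let $v(t)=S_t\bar u$ and $h=\sqrt K/2$. For $0\le k\le K$ put
\[
Z_k=\Phi\big(u^{N_k},v(N_k)\big)+3m\,\Gamma(u^{N_k})+\frac{(K-k)V}{8h}+\frac{hV}2+2mV .
\]
The samples of each block are independent of the earlier ones, so Prop.~\ref{prop:block} applies conditionally on the latter. Recall that $m_k\le m$, that $\Gamma$ is nonnegative and nonincreasing, and that $\TV(u^n)\le V$. It follows that $(Z_k)$ is a nonnegative supermartingale.

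Both $u^n$ and $v(t)$ move by at most $V$ in $L^1$ per unit time. Let $t\le N_K$, and let $k$ be the largest index with $N_k\le t$. By \eqref{eq:Phi},
\[
\big\|u^{\lfloor t\rfloor}-v(t)\big\|\le\norm{u^{N_k}-v(N_k)}+2mV\le Z_k .
\]
Moreover $\norm{u^0-\bar u}\le V$, and $\Gamma(u^0)\le V+MV^2/2$ by Prop.~\ref{prop:BaM}(a). Hence
\[
Z_0\le V+hV+\frac{KV}{8h}+5mV+\tfrac32mMV^2\le V\big(\sqrt K+6m(1+MV)\big).
\]
The first estimate follows from $\E Z_k\le Z_0$. The second follows from the maximal inequality for nonnegative supermartingales.

If $m_k=\lceil\sqrt k\,\rceil$, then $N_K\ge\frac23K^{3/2}$. Given a rescaled time $t\ge1$, choose $K=\lceil(3t/2)^{2/3}\rceil$. Then $N_K\ge t$, $\sqrt K\le1.53\,t^{1/3}$ and $m\le2.53\,t^{1/3}$. This gives \eqref{eq:rate}.
\end{proof}

\section{Optimality for scalar conservation laws}\label{s:lower}

The idea is that a sampling which places every single shock accurately must be almost predictable. A datum can then speed up a shock very slightly, just at the moments when this gains a whole cell.

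\begin{proof}[Proof of Theorem~\ref{thm:lower}]
After rescaling, the time interval is $[0,N]$. Let $\Delta$ be the maximum of $1$ and the rescaled supremum in the statement.

\emph{Step 1: a shock with prescribed speed.} Let $c\colon[0,\infty)\to[\frac14,\frac12]$ be a right continuous step function. Take
\[
\bar u=1\ \text{ on }(-\infty,0),\qquad\bar u=1-\frac1{2c}\in[-1,0]\ \text{ on }[0,\infty).
\]
Then $\TV(\bar u)\le2+8\TV(c)$. Jumps between values in $[-1,0]$ have speed $0$, and they stay in place both in the exact solution and in the scheme. The remaining jump is a shock of size at least $1$. Its exact position $x(t)$ and its numerical position $X_n$ start at $0$ and obey
\[
\dot x=c(x),\qquad X_{n+1}=X_n+\ind{\theta_n<c(X_n)} .
\]
Thus, whenever $\TV(c)\le\frac18$,
\begin{equation}\label{eq:shock}
\E|X_n-x(n)|\le\Delta\qquad\text{for }n\le N .
\end{equation}

\emph{Step 2: constant speeds.} Let $T_\lambda=\#\{n<N\colon\theta_n<\lambda\}$ for $\lambda\in[\frac14,\frac12]$. With $c\equiv\lambda$, \eqref{eq:shock} gives
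\[
|\E T_\lambda-N\lambda|\le\Delta,\qquad\E|T_\lambda-\E T_\lambda|\le2\Delta .
\]
Let $s^2=\Var T_\lambda$. Since $T_\lambda$ is a sum of independent indicators, its fourth central moment is at most $3s^4+s^2$. If $s\ge1$, H\"older's inequality then gives $\E|T_\lambda-\E T_\lambda|\ge s/2$. In every case, $s\le4\Delta$.

Put $\eta=1/(512\Delta)$ and $p_n=\PP(\frac14\le\theta_n<\frac14+\eta)$. We obtain
\[
\sum_{n<N}p_n\ge N\eta-2\Delta,\qquad
\Sigma:=\sum_{n<N}p_n(1-p_n)=\Var\big(T_{1/4+\eta}-T_{1/4}\big)\le64\Delta^2 .
\]
Call $n<N$ \emph{predictable} if $p_n>\frac12$. The other indices contribute at most $2\Sigma$ to $\sum p_n$. So the number of predictable indices is at least
\begin{equation}\label{eq:count}
N\eta-2\Delta-2\Sigma .
\end{equation}

\emph{Step 3: few indices are predictable.} Suppose that there are $K=\lceil10\Delta\rceil\le11\Delta$ distinct predictable indices $n_1,\ldots,n_K$. Define
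\[
A=\bigcup_{i\le K}[n_i-8\Delta,n_i+8\Delta),\qquad x(t)=\frac t4+\eta\,|A\cap[0,t]|,
\]
and define $c$ by $c(x(t))=\frac14+\eta\ind A(t)$. Then $x(t)$ is the exact trajectory, and $\TV(c)\le2K\eta\le\frac18$.

We have $c=\frac14+\eta$ at all points of $[0,\infty)$ whose distance from $x(n_i)$ is less than $2\Delta$. By \eqref{eq:shock} and Markov's inequality, $c(X_{n_i})=\frac14+\eta$ with probability at least $\frac12$. Since $X_n$ and $\theta_n$ are independent,
\[
\E X_N\ge\E T_{1/4}+\frac12\sum_{i\le K}p_{n_i}\ge\frac N4-\Delta+\frac K4 .
\]
On the other hand, $x(N)\le N/4+16\Delta K\eta=N/4+K/32$. Thus
\[
\E X_N-x(N)\ge\tfrac7{32}K-\Delta>\Delta,
\]
which contradicts \eqref{eq:shock}.

\emph{Step 4: conclusion.} By Step 3, the number \eqref{eq:count} is at most $11\Delta$. That is,
\[
N\le512\,\Delta\,(13\Delta+2\Sigma).
\]
In general this gives $N\le512\cdot141\,\Delta^3$, so $\Delta\ge N^{1/3}/42$. For a deterministic sampling $\Sigma=0$, so $\Delta\ge N^{1/2}/82$. For large $N$ these bounds exceed $1$, hence they hold for the supremum itself.
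\end{proof}

\section{No improvement for general systems}\label{s:system}

In a system, a wave of another family can keep a permanent record of where a shock has been. We let a fan open by less than one cell, refocus, and travel on as a shock, and we repeat this about $\sqrt N$ times. The scheme rarely notices the opening, so it leaves the wrong record.

\subsection{The system and its Riemann solver}

Near the origin, the map
\[
(p,a)\mapsto u=\big(2p+ap^2,\ \ a+p^2+\tfrac23ap^3\big)
\]
is a diffeomorphism. We may therefore measure distances in the variables $(p,a)$. Consider
\begin{equation}\label{eq:sys}
\big(2p+ap^2\big)_t+p_x=0,\qquad
\big(a+p^2+\tfrac23ap^3\big)_t+\big(\tfrac12p^2\big)_x=0 .
\end{equation}
For smooth solutions, this is equivalent to $a_t=0$ and $2(1+ap)p_t+p_x=0$. The characteristic speeds are $0$ and $1/(2+2ap)$, so the system is strictly hyperbolic. The $1$-waves are stationary jumps of $a$ at constant $p$.

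Fix a small $s>0$. Consider a Riemann problem with states $(p_\pm,a_\pm)$, where $-s\le p_-<p_+\le s$. Its solution is a $1$-wave, followed by a $2$-wave from $(p_-,a_*)$ to $(p_+,a_+)$. If $a_+\le0$, the $2$-wave is a rarefaction or a contact discontinuity, and $a_*=a_+$. If $a_+>0$, it is a shock. With $g=1+p_-^3/6-p_-^2p_+/2$, the Rankine--Hugoniot conditions give
\begin{equation}\label{eq:RH}
a_*=a_+\Big(1+\frac{(p_+-p_-)^3}{6g}\Big),\qquad
\frac1\sigma=2+a_+\Big(p_++p_--\frac{p_-^2(p_+-p_-)^2}{6g}\Big).
\end{equation}
For a fixed left state $(p_-,a_*)$, the derivative of $1/\sigma$ in $p_+$ is $a_*(1+\mathcal O(s^3))>0$. So the shock satisfies Liu's condition.

We use the uniqueness theorem of \cite{BDL}: a weak solution which is continuous in time in $L^1_{\rm loc}$, stays in the domain of the semigroup, and has only Liu admissible shocks, is a trajectory of the semigroup.

\subsection{The datum and the exact solution}

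Fix $0<b\le\frac14$, and put
\[
K=\lceil b\sqrt N\,\rceil,\qquad\ell=\Big\lfloor\frac N{12K}\Big\rfloor,\qquad\eta=\frac K{16N}.
\]
For large $N$ we have $K\le\ell$ and $N/13\le K\ell\le N/12$.

Let $\bar p=0$ for $x<0$ and $\bar p=s$ for $x\ge0$. For $0\le k<K$ let
\[
\bar a=-\eta\ \text{ on }[3k\ell,3k\ell+\ell),\qquad
\bar a=\eta\ \text{ on }J_k:=[3k\ell+\ell,3k\ell+3\ell),
\]
and let $\bar a=0$ elsewhere. Then $\TV(\bar a)\le4K\eta\le b^2$. We choose $s$ and $b$, depending only on $\delta$, so that this datum is allowed in Theorem~\ref{thm:system}.

The jump of $p$ first opens into a fan, which does not alter $a$. The level $p$ reaches the point $x\in[0,2\ell]$ at the time $2x+2p\int_0^x\bar a$. The integral is negative for $0<x<2\ell$ and vanishes at $x=2\ell$, where the fan refocuses. From there to $x=3\ell$ the wave is a shock, and by \eqref{eq:RH} it leaves the value $a=(1+s^3/6)\eta$ behind. The same happens in each of the $K$ periods. Afterwards the wave is a contact discontinuity of speed $\frac12$.

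This weak solution is Liu admissible and has small total variation, so it is $S_t\bar u$. At time $N$ the $2$-wave is at $(N-K\ell\eta s)/2$. Hence at that time
\begin{equation}\label{eq:exact}
p=0\ \text{ for }x<\tfrac38N,\qquad
a=\begin{cases}\eta&\text{on the left half of }J_k,\\(1+s^3/6)\,\eta&\text{on the right half of }J_k.\end{cases}
\end{equation}

\subsection{The numerical solution}

Call a step $n<N$ a \emph{hit} if $\frac12-\eta\le\theta_n<\frac12+\eta$, and let $H$ be the number of hits.

\begin{lemma}\label{lem:hits}
If $N$ is large and $H\le K/2$, the error at time $N$ for the above datum is at least $s^3K/2500$.
\end{lemma}

\begin{proof}
By induction, $p^n_j$ is nondecreasing in $j$, and $p^n_{j-1}\le p^{n+1}_j\le p^n_j$. The value $a^n_j$ changes only when a shock passes the cell $j$, and it is then multiplied by the factor in \eqref{eq:RH}. The sizes of the shocks passing a given cell add up to at most $s$, so $|a^n_j|\le2\eta$. Hence all $2$-waves have speeds $\sigma$ with $|1/\sigma-2|\le4s\eta$, and so $|\sigma-\frac12|<\eta$. At a step which is not a hit, therefore, either nothing changes or the whole profile of $p$ moves one cell to the right.

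Let $[L_n,R_n]$ be the smallest interval containing all $j$ with $p^n_{j-1}\ne p^n_j$. Only cells with index in this interval can change at step $n$. Its endpoints start at $0$ and increase by $0$ or $1$ at each step, by the same amount unless the step is a hit. Thus $R_n-L_n\le H<\ell$.

Suppose first that $L_N<3K\ell$. Then the numerical $p$ equals $s$ for $x\ge N/4+K/2$. By \eqref{eq:exact} the error is at least $sN/16$, which is more than we claim.

Otherwise $[L_n,R_n]$ has crossed every $J_k$, and at each step it meets at most one of them. So at least $K/2$ of the $J_k$ are crossed without any hit. During such a crossing the profile of $p$ is translated rigidly. All cells of $J_k$ start with $a=\eta$ and are passed by the same sequence of jumps, so they end with the same value of $a$. By \eqref{eq:exact}, the error on $J_k$ is then at least $\ell\eta s^3/6$. The total is at least $K\ell\eta s^3/12\ge s^3K/2500$.
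\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
If $\E H\le K/4$, then $\PP(H\le K/2)\ge\frac12$. By Lemma~\ref{lem:hits}, the expected error is at least $s^3K/5000$.

Suppose that $\E H>K/4$. With $T_\lambda=\#\{n<N\colon\theta_n<\lambda\}$, we have $H=T_{1/2+\eta}-T_{1/2-\eta}$, while $2N\eta=K/8$. So one of the two values $\lambda=\frac12\pm\eta$ satisfies $\E|T_\lambda-N\lambda|\ge K/16$. By \eqref{eq:RH} there is a single $2$-shock of speed $\lambda$, with $(p_-,p_+)=(-s,0)$ or $(0,s)$ and with $0<a_+=\mathcal O(\eta/s)$. For large $N$ it is an allowed datum. At time $N$ the scheme places this shock at $T_\lambda$ instead of $N\lambda$, so the expected error is at least $sK/16$.

In both cases the rescaled error is at least $c\sqrt N$, with $c>0$ depending only on $\delta$. Multiplying by $\e=1/N$ gives the claim.
\end{proof}

\end{document}
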